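# Every chainable continuum other than the arc has continuum many inequivalent planar embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a nondegenerate chainable continuum that is not an arc. We prove that the plane contains continuum many copies of $X$, no two of which are related by a homeomorphism of the plane. This answers Mayer's question on indecomposable chainable continua for the standard notion of equivalence. It also answers the corresponding questions of Anušić, Bruin and Činč for hereditarily decomposable and for arbitrary chainable continua. Moreover, the planar copies of $X$ cannot be classified by Borel real-valued invariants.

## 1. Introduction

A continuum is *chainable* if it has continuous maps to an interval with arbitrarily small fibres. Bing [5] proved that every chainable continuum embeds in the plane. Following [4], two embeddings $\varphi,\psi\colon X\to\mathbb R^2$ are

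- *equivalent* if $h(\varphi(X))=\psi(X)$ for some homeomorphism $h$ of the plane;
- *strongly equivalent* if $h\circ\varphi=\psi$ for some such $h$.

An embedding is *thin* if its image is covered by chains of arbitrarily small open topological discs.

By the Schoenflies theorem, all planar embeddings of an arc are strongly equivalent. Anušić, Bruin and Činč [4, Questions 1, 6, 7] ask:

1. Does every indecomposable chainable continuum have uncountably many inequivalent planar embeddings? This question is due to Mayer [9], and is Problem 141 of [8].
2. Which hereditarily decomposable chainable continua have uncountably many planar embeddings, up to either notion of equivalence?
3. Is there a chainable continuum other than the arc with at most countably many inequivalent planar embeddings?

**Previous results.** Uncountably many inequivalent embeddings were known for particular continua:

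- the pseudo-arc (Lewis [7], Smith [13]);
- the $\sin(1/x)$-continuum and Knaster's continuum (Mayer [9]);
- inverse limits of unimodal maps of positive entropy (Anušić, Bruin and Činč [3]);
- the Knaster accordion (Ozbolt [12]).

The best general result concerns strong equivalence. A chainable continuum that contains a nondegenerate indecomposable subcontinuum has uncountably many embeddings, no two of which are *strongly* equivalent [4]. Ammerlaan, Anušić and Hoehn [1] also deduce this from their solution of the Nadler–Quinn problem, and they leave the hereditarily decomposable case open.

These general arguments distinguish embeddings by which points or composants are accessible. A self-homeomorphism of $X$ may permute those, so the arguments do not show that the embedded sets are inequivalent.

**New results.** We answer all three questions.

**Theorem 1.** *Let $X$ be a nondegenerate chainable continuum that is not an arc. There are thin embeddings $\varphi_\alpha\colon X\to\mathbb R^2$, depending continuously on $\alpha\in\{+,-\}^{\mathbb N}$, with the following properties.*

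*(a) If $\alpha_n=\beta_n$ for all but finitely many $n$, then $\varphi_\alpha$ and $\varphi_\beta$ are strongly equivalent.*

*(b) Otherwise, no homeomorphism of the plane maps $\varphi_\alpha(X)$ onto $\varphi_\beta(X)$.*

**Corollary 2.** *Every nondegenerate chainable continuum $X$ other than the arc has exactly $2^{\aleph_0}$ planar embeddings up to equivalence, and also up to strong equivalence. For neither relation is there a complete invariant given by a Borel map from the space of embeddings of $X$ to $\mathbb R$.*

Indeed, there are only $2^{\aleph_0}$ embeddings in all. The relation $E_0$ of eventual equality has $2^{\aleph_0}$ classes and no such invariant [6, Proposition 6.1.7].

**Method.** We compare how far an embedded continuum winds in the positive direction around a point $z$ with how hard it is to reach $z$ through the complement. We show that an approximating arc can always be refined without increasing the positive winding around points that are easy to reach. Large positive spirals are inserted only at the centres of long negative spirals, where they are hard to reach. The sequence $\alpha$ records the stages at which this is done. No information about the homeomorphism group of $X$ is needed.

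Building embeddings from nested approximating arcs goes back to Bing [5] and Anderson–Choquet [2], and is also the method of [4]. The chord angle below is the secant map from Hopf's proof of the Umlaufsatz. Coding sequences by spirals of alternating direction is an idea of Waraszkiewicz.

## 2. Conventions

We identify the plane with $\mathbb C$. Parameter intervals are written $I=[0,\ell]$ and $I'=[0,\ell']$, and are regarded as subsets of $\mathbb C$. A *PL arc* is an injective piecewise linear map $I\to\mathbb C$. We write $\|\cdot\|$ for the supremum norm and $\mathbf 1(\cdot)$ for the indicator of a statement.

Fix $X$ as in Theorem 1, with metric $d$. A *chart* is a continuous surjection $p\colon X\to I$. Its *mesh* is the largest diameter of a fibre. We use the following standard facts [10, 11].

**(F1)** $X$ has charts of arbitrarily small mesh. Every continuous map $X\to\mathbb C\setminus\{0\}$ has a continuous argument, and no copy of $X$ separates the plane.

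**(F2)** A nondegenerate locally connected chainable continuum is an arc. A continuum that is, for every $c>0$, a finite union of continua of diameter at most $c$ is locally connected.

**(F3)** A nondegenerate indecomposable continuum has infinitely many composants. They are dense and pairwise disjoint, and any two points of a composant lie in a subcontinuum of that composant.

**(F4)** Every PL arc $I\to\mathbb C$ extends to an orientation-preserving PL homeomorphism of $\mathbb C$.

By (F2), fix $c>0$ such that $X$ is not a finite union of continua of diameter at most $c$. By rescaling a chart of small mesh, fix a chart $p_0\colon X\to I_0$ such that
$$d(x,y)\ge c\ \Longrightarrow\ |p_0(x)-p_0(y)|>30. \tag{1}$$
A PL arc $\gamma\colon I\to\mathbb C$ *fits* a chart $p\colon X\to I$ if $\|\gamma\circ p-p_0\|<1$.

Fix an open disc $D_0$ containing the closed $1$-neighbourhood of $I_0$, a point $z_*$ at distance $10$ from $D_0$, and an open disc $D\supset\overline{D_0}\cup\{z_*\}$. All arcs denoted by $\gamma$ lie in $D_0$.

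## 3. Winding and depth

Let $\varphi$ be a continuous map from $X$, or from an interval, into $\mathbb C\setminus\{z\}$. If $a$ is a continuous argument of $\varphi-z$, put
$$w(\varphi,z;x,y)=a(y)-a(x).$$
This depends continuously on $(\varphi,z,x,y)$.

Let $H$ be an orientation-preserving homeomorphism of $\mathbb C$. The function $(H(u)-H(v))/(u-v)$ has degree zero on $\{(u,v):u\ne v\}\simeq S^1$, so it has a continuous argument $\tau_H$. The function $\tau_H(u,v)-\tau_H(v,u)$ takes values in $2\pi\mathbb Z$, so it is constant. It is also antisymmetric. Hence $\tau_H$ is symmetric.

**Lemma 3.** *Let $h$ be a homeomorphism of $\mathbb C$. Put $e=1$ if $h$ preserves orientation and $e=-1$ otherwise. There is a constant $C$ such that*
$$|w(h\circ\varphi,h(z);x,y)-e\,w(\varphi,z;x,y)|\le C$$
*whenever $z,\varphi(x),\varphi(y)\in\overline D$ and both $\varphi(x)$ and $\varphi(y)$ are at distance at least $1$ from $z$.*

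*Proof.* If $e=1$, the difference is $\tau_h(\varphi(y),z)-\tau_h(\varphi(x),z)$, which is bounded by compactness. If $e=-1$, compose $h$ with complex conjugation. ∎

For a PL arc $\gamma$, let $\theta_\gamma(s,t)$ be a continuous argument of the chord $\gamma(t)-\gamma(s)$ on $\{s<t\}$. Extend it by $\theta_\gamma(t,s)=\theta_\gamma(s,t)$. For $s\notin\{u,t\}$ put
$$\Delta_\gamma(s;u,t)=\theta_\gamma(s,t)-\theta_\gamma(s,u).$$
If $s<t$ range over two given intervals of linearity, the chords form a convex set that omits $0$. So $\theta_\gamma$ varies by at most $\pi$ there. In particular, $\theta_\gamma$ is bounded.

**Lemma 4.** *If $z\notin\gamma(I)$ and $\gamma(s)$ is a point of $\gamma(I)$ nearest to $z$, then*
$$|w(\gamma,z;u,t)-\Delta_\gamma(s;u,t)|\le3\pi\qquad(u,t\ne s).$$

*Proof.* For $t\ne s$, the number
$$\frac{\gamma(t)-\gamma(s)}{\gamma(t)-z}=1-\frac{\gamma(s)-z}{\gamma(t)-z}$$
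is nonzero and has nonnegative real part. Let $a$ be a continuous argument of $\gamma-z$. Then $\theta_\gamma(s,t)-a(t)$ varies by at most $\pi$ on each side of $s$. Its one-sided limits at $s$ differ by at most $\pi$, by the preceding remark. ∎

For an integer $T\ge1$ and $\kappa>0$, a *$(T,\kappa)$-path* is a path that starts within $\kappa$ of $z_*$ and is a concatenation of $T$ pieces of diameter at most $1+\kappa$.

A parameter $s\in I$ is *$T$-shallow* for $\gamma$ if, for every $\kappa>0$, some $(T,\kappa)$-path in $\mathbb C\setminus\gamma(I)$ ends within $\kappa$ of $\gamma(s)$. Otherwise $s$ is *$T$-deep*. A set is $T$-deep if all its points are. Every parameter is declared $0$-deep. A $T$-deep parameter is $T'$-deep for all $T'\le T$.

**Lemma 5.** *If $s$ is $T$-shallow and $\gamma(u),\gamma(t)$ are at distance at least $5$ from $\gamma(s)$, then $|\Delta_\gamma(s;u,t)|\le10\pi T$.*

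*Proof.* Take a path $\sigma$ as in the definition, with $\kappa\le1$, running from $z_0$ to $z$. Let $y$ be $\gamma(u)$ or $\gamma(t)$, and let $U$ be the open disc of radius $3$ about $y$. Both ends of $\sigma$ lie outside $U$. Some subarc of $\gamma$ joins $y$, within $\overline U$, to a point $y'\in\partial U$.

Consider an excursion of $\sigma$ into $U$, that is, its restriction to the closure of a component of $\sigma^{-1}(U)$. Close it up by an arc of $\partial U$ that avoids $y'$. The resulting loop has the same winding number about $y$ as about $y'$, namely zero. So $\arg(\sigma-y)$ changes by at most $2\pi$ along the excursion.

At most $T$ excursions contain a whole piece of $\sigma$ lying in $U$. After removing these, the rest of $\sigma$ splits into at most $T$ subpaths, each contained in a piece that is not contained in $U$. Such a piece has diameter at most $2$, so it lies in a disc that omits $y$. Each of these subpaths therefore changes the argument by at most $\pi$. In total, $\arg(\sigma-y)$ changes by at most $3\pi T$.

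The difference of the changes for $y=\gamma(t)$ and $y=\gamma(u)$ equals $w(\gamma,z;u,t)-w(\gamma,z_0;u,t)$. Since $z_0\notin D_0$, we have $|w(\gamma,z_0;u,t)|\le\pi$. If $\gamma(s')$ is nearest to $z$, Lemma 4 gives
$$|\Delta_\gamma(s';u,t)|\le6\pi T+4\pi\le10\pi T.$$
As $\kappa\to0$, we have $s'\to s$. ∎

## 4. Refining an arc

### Inserting a drawing

A *drawing* over $I$ is a PL arc $\lambda=f+iv\colon I'\to\mathbb C$, with $f$ and $v$ real, such that $f(I')=I$. When $f(s)\ne f(t)$, let $k(s,t)$ be the integer with
$$|\theta_\lambda(s,t)-\pi k(s,t)|<\pi/2.$$
The function $k$ is locally constant. It is even exactly when $f$ preserves the order of $s$ and $t$.

Let $\gamma\colon I\to\mathbb C$ be a PL arc, with an extension $H$ as in (F4). For small $\delta>0$ put
$$\lambda_\delta=f+i\delta v,\qquad\gamma_\delta=H\circ\lambda_\delta.$$
We say that the PL arc $\gamma_\delta$ is obtained by *inserting* $\lambda$. Clearly $\gamma_\delta\to\gamma\circ f$ uniformly as $\delta\to0$.

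**Lemma 6.**

*(a) As $\delta\to0$,*
$$\Delta_{\gamma_\delta}(s;u,t)\to\Delta_\gamma(f(s);f(u),f(t))+\pi\big(k(s,t)-k(s,u)\big),$$
*uniformly on compact sets of triples with $f(s)\notin\{f(u),f(t)\}$.*

*(b) Let $\delta_j,\kappa_j\to0$, and let $\sigma_j$ be a $(T,\kappa_j)$-path that misses $\gamma_{\delta_j}(I')$. If the final points of the $\sigma_j$ converge to $\gamma(u)$, then $u$ is $T$-shallow for $\gamma$.*

*(c) If $\delta_j\to0$, $s_j\to s$, and $s_j$ is $T$-shallow for $\gamma_{\delta_j}$, then $f(s)$ is $T$-shallow for $\gamma$. Hence the $f$-preimage of a closed $T$-deep set is $T$-deep for all small $\delta$.*

*Proof.* (a) We may take
$$\theta_{\gamma_\delta}(s,t)=\tau_H(\lambda_\delta(s),\lambda_\delta(t))+\theta_{\lambda_\delta}(s,t),$$
with the last term continuous in $\delta\in(0,1]$. The first term tends to $\tau_H(f(s),f(t))$. Up to a constant this is $\theta_\gamma(f(s),f(t))$, since $\tau_H$ is symmetric. As $\delta$ decreases from $1$ to $0$, the chord of $\lambda_\delta$ is never vertical and tends to a horizontal vector. So the second term tends to $\pi k(s,t)$. Both limits are locally uniform.

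(b) The arc $\lambda_\delta$ has a subarc that joins the lines $\operatorname{Re}z=0$ and $\operatorname{Re}z=\ell$ and otherwise lies strictly between them. Extend this subarc by two outward horizontal rays to a properly embedded line $\Lambda$. Define
$$r_\delta(z)=\operatorname{Re}z\pm i\operatorname{dist}(z,\Lambda),$$
with sign $+$ on the upper side of $\Lambda$ and $-$ on the lower side. This map is continuous and sends $\mathbb C\setminus\lambda_\delta(I')$ into $\mathbb C\setminus I$.

The line $\Lambda$ meets every vertical line and lies in the strip $|\operatorname{Im}z|\le\delta\|v\|$. Hence $|r_\delta(z)-z|\le3\delta\|v\|$. The paths $\sigma_j$ lie in a fixed bounded set. So the paths $H\circ r_{\delta_j}\circ H^{-1}\circ\sigma_j$, which miss $\gamma(I)$, differ uniformly from $\sigma_j$ by amounts tending to zero. This proves (b).

Part (c) follows from (b) and compactness. ∎

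We use three kinds of drawings.

### Graphs

The *positive* and *negative graphs* of a PL surjection $f\colon I'\to I$ are the drawings $f(s)+is$ and $f(s)-is$. Their chord angles can be taken in $(0,\pi)$ and $(-\pi,0)$ respectively. Thus $k(s,t)=0$ if $f$ preserves the order of $s$ and $t$. If $f$ reverses the order, $k(s,t)=\pm1$ is the sign of the graph.

### Folds

Let $J=[a,b]\subset I$ be nondegenerate and let $\nu\ge1$. Assume that $\nu$ is odd or $b=\ell$. The *$\nu$-fold zigzag over $J$* is the map
$$Z_{J,\nu}\colon[0,\ell+(\nu-1)(b-a)]\to I$$
defined as follows. It is the identity on $[0,b]$. It maps the *laps* $L_j=J+j(b-a)$, for $0\le j<\nu$, isometrically onto $J$ with alternating orientations. It is a translation on the rest of its domain.

A *fold* is a zigzag with $\nu=2$ or $\nu=3$. Folds will be drawn as positive or negative graphs.

The zigzag $Z=Z_{J,2r+1}$ is the composition of $r$ three-fold zigzags, taken successively over $L_0,\dots,L_{r-1}$. If $b=\ell$, then $Z=Z_{J,r+1}$ is similarly a composition of $r$ two-fold zigzags.

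In either case, give the folds signs $e_1,\dots,e_r$. When $Z(s)\ne Z(t)$, let $K(s,t)$ be the sum of the values of $k$ at the successive images of $(s,t)$. This is the sum of the signs of those folds that reverse the order of the pair. We have
$$\begin{aligned}
K(s,t)&=e_1+\dots+e_j&&\text{if }s,t\in L_j,\ j\le r,\\
|K(s,t)|&\le1&&\text{if }t\in L_0,\\
K(s,t)&=0&&\text{if }t\text{ lies in no lap.}
\end{aligned}\tag{2}$$
Indeed, the $j$th fold fixes everything up to the right end of $L_{j-1}$ and reflects $L_j$ onto $L_{j-1}$. It can reverse only pairs that it maps into $L_{j-1}$.

### Wraps

Suppose $0<a_1<b_1<a_2<b_2<a_3<b_3<\ell'$. Let $f\colon I'\to I$ be a PL map with
$$f=\ell\text{ on }[a_1,b_1]\cup[a_3,b_3],\qquad f=0\text{ on }[a_2,b_2],\qquad0<f<\ell\text{ elsewhere.}$$
Its *wrap* is $\lambda=f+iv$, where $v$ interpolates linearly between these values:

| $s$ | $0$ | $a_1$ | $b_1$ | $a_2$ | $b_2$ | $a_3$ | $b_3$ | $\ell'$ |
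|---|---|---|---|---|---|---|---|---|
| $v(s)$ | $-1$ | $-2$ | $-4$ | $-3$ | $4$ | $3$ | $2$ | $1$ |

The part $\lambda([b_1,a_3])$ is shaped like the letter C, and both ends of the arc are tucked inside it. We call $[b_3,\ell']$ the *tail*.

The height $v$ is strictly monotone on each of
$$V_1=[0,b_1],\qquad V_2=[b_1,b_2],\qquad V_3=[b_2,\ell'].$$
Suppose $s<t$ and $v(s)=v(t)$. There are two possibilities.

- $(s,t)\in V_1\times V_2$. Then $f(t)=0<f(s)$ if the common height is at least $-3$, and $f(s)=\ell>f(t)$ otherwise.
- $(s,t)\in V_2\times V_3$. Then $f(s)=0<f(t)$.

So $\lambda$ is injective. For $s<t$, its chord angle can be taken in the following intervals:
$$\begin{array}{c|c@{\qquad}c|c}
V_1\times V_1&(-\pi,0)&V_2\times V_3&(-3\pi,-\pi)\\
V_1\times V_2&(-2\pi,0)&V_3\times V_3&(-3\pi,-2\pi)\\
V_2\times V_2&(-2\pi,-\pi)&V_1\times V_3&(-2\pi,-\pi)
\end{array}\tag{3}$$
To check this, read the left column and then the right column. On the six sets of pairs, the chord respectively points downward, avoids the positive real direction, points upward, avoids the negative real direction, points downward, and points upward. Each set is connected, and each after the first meets an earlier one. This determines the branches. In particular, $-3\le k\le0$.

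**Lemma 7.** *Insert a wrap into $\gamma$. If the endpoint $\ell$ is $T$-deep for $\gamma$, then $[0,b_1]\cup[a_3,\ell']$ is $T$-deep for $\gamma_\delta$ for all small $\delta$.*

*Proof.* Let $S_\delta$ be the vertical segment from $\ell-4i\delta$ to $\ell+3i\delta$. Together with $\lambda_\delta([b_1,a_3])$, it forms a Jordan curve $\Gamma_\delta$ that encloses the rectangle $(0,\ell)\times(-3\delta,3\delta)$. Every point of $\lambda_\delta([0,b_1]\cup[a_3,\ell'])$ lies in this rectangle or on $S_\delta$. For small $\delta$ we have $H(\Gamma_\delta)\subset D_0$, so $z_*$ is outside $H(\Gamma_\delta)$.

Suppose one of the parameters in question is $T$-shallow for $\gamma_\delta$. Then for every $\kappa>0$ some $(T,\kappa)$-path missing $\gamma_\delta(I')$ comes within $\kappa$ of $H(S_\delta)$, and we may stop it there. As $\delta\to0$, the sets $H(S_\delta)$ shrink to $\gamma(\ell)$. If this happened for arbitrarily small $\delta$, Lemma 6(b) would make $\ell$ $T$-shallow. ∎

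### The monotonicity lemma

From now on, parameter intervals carry a *mark* $o\in I$. A *move* consists of inserting a drawing and choosing a new mark $o'$ with $f(o')=o$. We allow two types.

- A *basic move*. If $X$ is decomposable, this is a negative graph with $f<o$ on $[0,o')$. If $X$ is indecomposable, it is a wrap with $0<o'<a_1$.
- A *fold move*. This is the positive or negative graph of a fold over an interval that does not contain $o$. The mark $o'$ is the unique preimage of $o$.

For $s\notin\{o,t\}$ define
$$\chi(s;o,t)=\begin{cases}\mathbf 1(s<o)&\text{if $X$ is decomposable,}\\ \mathbf 1(s\text{ lies between }o\text{ and }t)&\text{if $X$ is indecomposable.}\end{cases}$$
We say that $(\gamma,o)$ has property $P(B,T,\varepsilon)$ if
$$\Delta_\gamma(s;o,t)+\pi\chi(s;o,t)<B$$
whenever $s$ is $T$-shallow and both $\gamma(o)$ and $\gamma(t)$ are at distance at least $\varepsilon$ from $\gamma(s)$.

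The next lemma is the main step. The bound $B$ does not deteriorate at all, so the lemma can be applied infinitely often.

**Lemma 8.** *Let $(\gamma,o)$ have $P(B,T,\varepsilon)$, with $\varepsilon>0$. Then $(\gamma_\delta,o')$ has $P(B,T,\varepsilon)$ for all small $\delta$ in each of these cases:*

*(i) $X$ is decomposable, and the move is basic or a negative fold;*

*(ii) $X$ is indecomposable, the move is basic, and $\ell$ is $T$-deep;*

*(iii) the move is a fold of either sign over a $T$-deep interval.*

*Proof.* Suppose the property fails at pairs $(s_j,t_j)$ for a sequence $\delta_j\to0$. We may assume $(s_j,t_j)\to(s,t)$. Then $\gamma(o)$ and $\gamma(f(t))$ are at distance at least $\varepsilon$ from $\gamma(f(s))$. By Lemma 6(c), $f(s)$ is $T$-shallow. The function $\chi$ is locally constant, so by Lemma 6(a) we get a contradiction once we prove
$$k(s,t)+\chi(s;o',t)-k(s,o')\le\chi(f(s);o,f(t)).\tag{4}$$

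*Case (i).* Both kinds of move are negative graphs with $f<o$ on $[0,o')$. So the order of $s$ and $o'$ is reversed exactly when $s>o'$ and $f(s)<o$. Hence
$$k(s,o')=\mathbf 1(s<o')-\mathbf 1(f(s)<o).$$
Since $k(s,t)\le0$, inequality (4) follows.

*Case (iii).* The shallow point $f(s)$ is outside the folded interval. So $f$ preserves the order of every pair containing $s$, and (4) is an equality.

*Case (ii).* Lemma 7 gives $s\in[b_1,a_3]$. Since $f(s)\ne\ell$, in fact $b_1<s<a_3$. As $o'<s$, we have $\chi(s;o',t)=\mathbf 1(t>s)$.

First suppose $s\le b_2$. By (3), $k(s,t)\le0$ for $t<s$, and $k(s,t)\le-1$ for $t>s$. In both cases, the parity of $k$ gives
$$k(s,t)+\mathbf 1(t>s)\le-\mathbf 1(f(t)>f(s)).$$
The chord from $\lambda(o')$ to $\lambda(s)$ has angle in $(-2\pi,0)$. It has negative imaginary part if $s\le a_2$, and negative real part if $s\ge a_2$. Thus $k(s,o')=-\mathbf 1(o>f(s))$. The left side of (4) is therefore at most
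$$\mathbf 1(o>f(s))-\mathbf 1(f(t)>f(s)).$$
This is positive only when $f(t)<f(s)<o$, which proves (4).

Now suppose $s>b_2$. By (3), $k(s,t)\le-1$ for $t<s$, and $k(s,t)\le-2$ for $t>s$. Also $k(s,o')\in\{-1,-2\}$. Parity gives
$$k(s,t)+\mathbf 1(t>s)\le-1-\mathbf 1(f(t)<f(s)),\qquad k(s,o')=-1-\mathbf 1(o<f(s)).$$
The left side of (4) is at most $\mathbf 1(o<f(s))-\mathbf 1(f(t)<f(s))$. This is positive only when $o<f(s)<f(t)$, which again proves (4). ∎

## 5. Finding zigzags in $X$

If $X$ is decomposable, fix proper subcontinua $A,A'$ with $X=A\cup A'$. For a chart $q$ of small mesh, $q(A)$ and $q(A')$ are proper subintervals that cover the range. After reflecting $q$, we may assume that $q(A)$ contains the left endpoint and not the right one. We assume $p_0$ was chosen in this way.

Call a marked chart $(p,o)$ *admissible* if

- $p(A)\subset[0,o)$, when $X$ is decomposable;
- $0<o<\ell$, when $X$ is indecomposable.

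Then $p_0$ has an admissible mark. Admissibility passes from $(p,o)$ to $(p',o')$ whenever $p=f\circ p'$ for a fold move $f$.

**Lemma 9.** *Let $(p,o)$ be admissible, and suppose that some PL arc fits $p$. Let $\eta>0$ and $\nu\ge1$. There are a basic move $(f,o')$ and a chart $p'\colon X\to I'$ such that $(p',o')$ is admissible and $\|f\circ p'-p\|<\eta$. In addition, any one of the following can be arranged.*

*(a) The mesh of $p'$ is less than $\eta$.*

*(b) If $\nu$ is odd, then $p'=Z\circ p''$, where $p''$ is a chart and $Z$ consists of $\nu$-fold zigzags over two disjoint intervals $J^1,J^2\subset I'$.*

*(c) If $X$ is indecomposable, then $p'=Z\circ p''$, where $p''$ is a chart and $Z$ is the $\nu$-fold zigzag over an interval $J$ containing $\ell'$.*

*In (b) and (c), each zigzag interval $J$ omits $o'$ and satisfies $\operatorname{diam}\gamma(f(J))>20$ for every $\gamma$ that fits $p$. If $X$ is indecomposable, these intervals lie in the tail.*

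*Proof.* Fix one arc $\gamma$ that fits $p$. Any other such arc is within $2$ of $\gamma$, so it suffices to obtain diameter greater than $24$ for $\gamma$. Let $\xi>0$ be sufficiently small in terms of $\eta,\gamma,p,o$.

For every chart $q\colon X\to I^*$ of small enough mesh, there is a PL surjection $g\colon I^*\to I$ with $\|g\circ q-p\|<\xi$. To obtain it, take a fine partition of $I^*$, assign to each node the $p$-value of a point in its fibre, and interpolate linearly. Include two nodes that are assigned the values $0$ and $\ell$.

A *run over $[a,b]$* is a sequence $t_0<\dots<t_\nu$ such that $g(t_j)$ alternates between $a$ and $b$, and $g([t_0,t_\nu])=[a,b]$. We first change $g$ by at most $5\xi$ so that it defines a basic move, with an admissible mark $o^*$, and has two disjoint runs that avoid $o^*$.

*The decomposable case.* Orient $q$ so that $0\in q(A)$. Since $\xi$ is small, $g<o$ on $q(A)$. Let $o^*$ be the first point with $g(o^*)=o$. Then $g<o$ on $[0,o^*)$, and $q(A)\subset[0,o^*)$.

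Cut $I^*$ from left to right into pieces on which $\gamma\circ g$ has diameter exactly $25$, and a final piece on which it has diameter at most $25$. Since $\|\gamma\circ g\circ q-p_0\|<2$, condition (1) shows that the $q$-preimage of each piece has diameter at most $c$.

The number of pieces tends to infinity as the mesh of $q$ tends to zero. Otherwise, Hausdorff limits of their preimages would give a finite cover of $X$ by compact sets of diameter at most $c$. These sets would be connected, because the $q$-preimage of an interval cannot be split into two nonempty closed sets at distance greater than the mesh of $q$. This contradicts the choice of $c$.

Put $N=5(\nu+1)$, choose $m$ with $m\xi>\ell$, and take $q$ so fine that there are at least $N^m$ nonfinal pieces. Start with a union $R$ of $N^m$ consecutive nonfinal pieces. Divide it into $N$ consecutive groups $R_1,\dots,R_N$ with equally many pieces. If some $g(R_j)$ is shorter than $g(R)$ by more than $\xi$, replace $R$ by $R_j$ and repeat. There can be at most $m-1$ replacements.

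When the process stops, remove length $\xi$ from each end of $g(R)$, and call the result $[a,b]$. Every $g(R_j)$ contains $[a,b]$, and $\operatorname{diam}\gamma([a,b])>24$ because $\xi$ is small. Choose one point in each $R_j$ so that the $g$-values alternate between $a$ and $b$. Divide these points into five consecutive groups of $\nu+1$ points.

The five convex hulls are disjoint. So two of them avoid $o^*$, a chosen zero of $g$, and a chosen point where $g=\ell$. On these two hulls, truncate $g$ to $[a,b]$. This gives two runs. It changes $g$ by at most $\xi$, and preserves surjectivity and the condition $g<o$ on $[0,o^*)$.

*The indecomposable case.* Put $a=2\xi$, $b=\ell-2\xi$ and $N=2\nu+7$. By (1), $\operatorname{diam}\gamma(I)>28$. So for small $\xi$ we have $\operatorname{diam}\gamma([a,b])>24$ and $a<o<b$.

By (F3), there are $N$ disjoint subcontinua, each meeting both $p^{-1}([0,\xi))$ and $p^{-1}((\ell-\xi,\ell])$. If $q$ is fine enough, their $q$-images are disjoint intervals, and the $g$-image of each of these contains $[a,b]$. Truncate $g$ to $[a,b]$ everywhere. There are then points $u_1<\dots<u_N$ with $g(u_j)=b$ for odd $j$ and $g(u_j)=a$ for even $j$.

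Choose $o^*\in(u_1,u_2)$ with $g(o^*)=o$. Change $g$ by at most $3\xi$ near $u_3,u_4,u_5$, so that it has three plateaus with values $\ell,0,\ell$ and lies in $(0,\ell)$ elsewhere. Now $g$ has a wrap. The points $u_6,\dots,u_N$ give two disjoint runs in its tail.

*Conclusion in both cases.* For (a), take $f=g$, $p'=q$ and $o'=o^*$.

For (b), replace each of the two run intervals by an interval $J^i$ of length $b-a$, obtaining $I'$. Let $f$ map $J^i$ isometrically onto $[a,b]$, starting at the initial value of the run. Elsewhere let $f$ agree with $g$, up to translation of the domain. Since $\nu$ is odd, $f$ is continuous.

Define a map $\mu$ from $I^*$ to the domain of $Z$. Off the runs it is given by translations. On the part $[t_j,t_{j+1}]$ of a run, put
$$\mu=(f\circ Z|_{L_j})^{-1}\circ g.$$
Then $\mu$ is continuous and onto, and $g=f\circ Z\circ\mu$. Take $p''=\mu\circ q$, $p'=Z\circ p''$ and $o'=Z(\mu(o^*))$. The runs avoid $o^*$, and in the indecomposable case they lie in the tail. So $(f,o')$ is a basic move and $(p',o')$ is admissible.

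For (c), use only the last run, and extend its last part to the right endpoint of $I^*$. That part still maps onto $[a,b]$. No matching of values is needed at the right endpoint, so the same construction works for every $\nu$. ∎

## 6. The construction

At each moment we have one admissible marked chart $(p,o)$ and finitely many PL arcs $\gamma$ that fit $p$, each with an extension $H$. During stage $n$ the arcs are indexed by the words $(\alpha_1,\dots,\alpha_n)$. We start with $p_0$, the inclusion $I_0\subset\mathbb C$, and $H=\mathrm{id}$.

Each move is made on all arcs at once, with the same $f$, $o'$ and $\delta$. In stage $n$, the sign of a fold may depend on $\alpha_n$, but the drawings do not depend on the earlier letters. For each drawing we fix an extension $G$ of $\lambda_\delta$ as in (F4), and use $H\circ G$ as the extension of $\gamma_\delta$.

Call the maps $\gamma\circ p$ the *approximations*. By taking $\eta$ and $\delta$ small, we can make each move change them as little as we wish. So at any moment we may *fix a tolerance* $\varepsilon$, by requiring the $j$th later move to change them by less than $2^{-j}\varepsilon$. Each move is subject to only finitely many such requirements.

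We begin by fixing tolerance $1/2$. Then all arcs fit their charts, and the approximations indexed by initial words of $\alpha$ converge uniformly to a map $\varphi_\alpha\colon X\to D_0$.

We will choose numbers $B_n$ and integers $0=T_0\le T_1\le\cdots$ so that, at the end of stage $n$:

**(H1)** If $j\le n$ and $\alpha_j=-$, then the arc indexed by $(\alpha_1,\dots,\alpha_n)$ has $P(B_j,T_j,1/j)$.

**(H2)** If $X$ is indecomposable, then the right endpoint is $T_n$-deep for every arc.

Both hold trivially for $n=0$. We now describe stage $n$. Each $\delta$ is taken small enough for the finitely many applications of Lemmas 6–8 made at that move.

### Constants and error control

Let $\Omega$ bound $|\Delta_\gamma|$ for all arcs present at the start of the stage. Put
$$E=\Omega+6\pi+1,\qquad B_n=E+\pi.$$
Choose an integer $M$ with
$$(M-1)\pi>E+\max\{10\pi T_{n-1},\ B_n+n+3\pi+1\}.\tag{5}$$

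At the $j$th move of the stage, require $\|\gamma_\delta-\gamma\circ f\|<2^{-j}/(4n)$. Also require the error in Lemma 6(a) to be less than $2^{-j}$ whenever $\gamma(f(u))$ and $\gamma(f(t))$ are at distance at least $1/(2n)$ from $\gamma(f(s))$.

Let $K(s,t)$ denote the total contribution, as in (2), of the folds made so far in this stage. If two points of the current arc are at least $1/n$ apart, the corresponding points of all earlier arcs of the stage are at least $1/(2n)$ apart. Steps 1–4 below contain at most two basic moves, and each has $-3\le k\le0$. So every arc in those steps satisfies
$$\big|\Delta_\gamma(s;u,t)-\pi\big(K(s,t)-K(s,u)\big)\big|<E\tag{6}$$
whenever $\gamma(u)$ and $\gamma(t)$ are at distance at least $1/n$ from $\gamma(s)$.

By Lemma 9, the image of every lap below has diameter greater than $10$. It therefore contains a point at distance greater than $5$ from any given point of the plane.

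### Step 1: preparing two zigzags

Make the basic move given by Lemma 9(b) with $\nu=6M+1$. By (H2) and Lemma 8, the properties in (H1) from earlier stages persist. If $X$ is indecomposable, Lemma 7 shows that $J^1$, $J^2$ and the right endpoint are $T_{n-1}$-deep.

### Step 2: inserting spirals

Write each of the two zigzags as $3M$ three-fold zigzags. Make these fold moves, first over $J^1$ and then over $J^2$. The factorization $p'=Z\circ p''$ supplies the successive charts. Over each $J^i$, the first $M$ folds are negative and the remaining $2M$ have sign $\alpha_n$.

We check that the earlier properties in (H1) persist.

If $X$ is indecomposable, Lemma 6(c) keeps the laps and the right endpoint $T_{n-1}$-deep. So Lemma 8(iii) applies to every fold.

If $X$ is decomposable, Lemma 8(i) applies to the first $M$ folds over $J^i$. After them, let $s\in L_M$. Choose $t\in L_M$ and $u\in L_0$ whose images are more than $5$ from $\gamma(s)$. By (2), (5) and (6),
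$$|\Delta_\gamma(s;u,t)|>(M-1)\pi-E>10\pi T_{n-1}.$$
So $L_M$ is $T_{n-1}$-deep, by Lemma 5. Lemmas 6(c) and 8(iii) now apply to the remaining $2M$ folds.

### Step 3: recording the spirals

Consider an arc $\gamma$ with $\alpha_n=+$. By (2), $K=-M$ on pairs in a lap $L_M$, and $K=M$ on pairs in a lap $L_{3M}$.

In each of these four laps, choose two parameters that are not vertices and whose images are more than $10$ apart. For each chosen parameter $s$, choose a point $z_s\in D\setminus\gamma(I)$ within $1/(2n)$ of $\gamma(s)$, such that $\gamma(s)$ is its nearest point on the arc. Join $z_*$ to $z_s$ by a path in $D\setminus\gamma(I)$.

There are finitely many of these paths, even when all arcs with $\alpha_n=+$ are considered. Choose $N_n$ so that each is a concatenation of $N_n$ pieces of diameter less than $1/n$. Put
$$T_n=T_{n-1}+N_n+n.$$

Let $x\in X$ and $e\in\{1,-1\}$ be arbitrary. Choose $i$ so that $u=p(x)$ lies in no lap over $J^i$. Over $J^i$, take the lap $L_{3M}$ if $e=1$, and the lap $L_M$ if $e=-1$. Name its two chosen parameters $s,t$ so that $|\gamma(s)-\gamma(u)|>5$.

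By (2), $K(s,u)=0$ and $K(s,t)=eM$. Let $y\in p^{-1}(t)$. Then (5), (6) and Lemma 4 give
$$e\,w(\gamma\circ p,z_s;x,y)>M\pi-E-3\pi>B_n+n+1.$$

Only finitely many points $z_s$ and paths are involved. So by fixing a small enough tolerance we obtain the following property of the limit.

**(W$_n$)** *Suppose $\alpha_n=+$. For all $x\in X$ and $e\in\{1,-1\}$, there are $y\in X$ and $z\in D\setminus\varphi_\alpha(X)$ such that:*

- *$e\,w(\varphi_\alpha,z;x,y)>B_n+n$;*
- *$\varphi_\alpha(x)$ and $\varphi_\alpha(y)$ are at distance at least $1$ from $z$;*
- *$\operatorname{dist}(z,\varphi_\alpha(X))<1/n$;*
- *$z_*$ is joined to $z$ in $D\setminus\varphi_\alpha(X)$ by a concatenation of $N_n$ pieces of diameter less than $1/n$.*

### Step 4: making the endpoint deep

Skip this step if $X$ is decomposable. Otherwise choose $M'$ with
$$(M'-1-12M)\pi>E+10\pi T_n.$$
Make the basic move given by Lemma 9(c) with $\nu=M'+1$. Then make the $M'$ corresponding two-fold moves, all negative. The folded intervals are $T_{n-1}$-deep by Lemmas 7 and 6(c). So the earlier properties in (H1) persist, by Lemma 8(ii) and (iii).

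Let $s$ be the new right endpoint, which lies in $L_{M'}$. Choose $t\in L_{M'}$ and $u\in L_0$ whose images are more than $5$ from $\gamma(s)$. The $6M$ folds of Step 2 change $K(s,t)-K(s,u)$ by at most $12M$. Hence (2) and (6) give $|\Delta_\gamma(s;u,t)|>10\pi T_n$. By Lemma 5, the right endpoint is $T_n$-deep.

### Step 5: completing the stage

If $\alpha_n=-$, all folds of this stage were negative, so $K\le0$. Also $K(s,o)=0$, because the folded intervals avoid the mark. By (6),
$$\Delta_\gamma(s;o,t)+\pi\chi(s;o,t)<E+\pi=B_n$$
whenever $\gamma(o)$ and $\gamma(t)$ are at distance at least $1/n$ from $\gamma(s)$. In particular, $P(B_n,T_n,1/n)$ holds.

Make one more basic move, using Lemma 9(a), to obtain a chart of mesh less than $1/n$. By Lemmas 7 and 8, (H1) and (H2) now hold for $n$.

Each approximation now separates all pairs of points of $X$ at distance at least $1/n$. Each arc is covered by a chain of open topological discs of diameter less than $1/n$, namely the $H$-images of a chain of small rectangles covering $I$. Fix a tolerance less than $2^{-n}$, so small that the limit maps still separate these pairs and have images in these chains. This ends stage $n$.

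## 7. Proof of Theorem 1

The tolerances in Step 5 show that every $\varphi_\alpha$ is a thin embedding, and that $\alpha\mapsto\varphi_\alpha$ is continuous.

**Proof of (a).** At the end of stage $m$, the extension indexed by $\alpha$ has the form
$$H_m^\alpha=G_1^{\alpha_1}\circ\dots\circ G_m^{\alpha_m},$$
where the homeomorphism $G_j^\pm$ depends only on $j$ and the sign. The approximation is $H_m^\alpha\circ p_m$, where the chart $p_m$ does not depend on $\alpha$. If $\alpha_j=\beta_j$ for all $j>n$, then letting $m\to\infty$ gives
$$\varphi_\beta=H_n^\beta\circ(H_n^\alpha)^{-1}\circ\varphi_\alpha.$$

**Proof of (b).** After interchanging $\alpha$ and $\beta$ if necessary, there are infinitely many $n$ with $\alpha_n=+$ and $\beta_n=-$. Suppose that a homeomorphism $h$ of the plane maps $\varphi_\alpha(X)$ onto $\varphi_\beta(X)$.

Let $e$ and $C$ be as in Lemma 3. Choose $\rho\in(0,1]$ such that points of $\overline D$ at distance at least $1$ have $h$-images at distance at least $\rho$. By (F1), $z_*$ can be joined to $h(z_*)$ in the complement of $\varphi_\beta(X)$. Fix such a path, and divide it into $N$ pieces of diameter at most $1$.

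Choose $n$ with $\alpha_n=+$ and $\beta_n=-$, so large that
$$n>\max\{C+3\pi,\ N+1,\ 2/\rho\}$$
and $h$ maps subsets of $\overline D$ of diameter at most $1/n$ to sets of diameter less than $\rho/4$.

Let $\gamma_m,p_m,o_m$ be the arc, chart and mark for $\beta$ at the end of stage $m$. Choose $x_m\in p_m^{-1}(o_m)$, and pass to a subsequence along which $x_m\to x'$. Define $x\in X$ by $h(\varphi_\alpha(x))=\varphi_\beta(x')$.

Apply (W$_n$) to $x$ and $e$, obtaining $y$ and $z$. Put $z'=h(z)$, and define $y'$ by $\varphi_\beta(y')=h(\varphi_\alpha(y))$. By Lemma 3,
$$w(\varphi_\beta,z';x',y')>B_n+n-C>B_n+3\pi.$$
Since $\gamma_m\circ p_m\to\varphi_\beta$ uniformly, we can choose $m\ge n$ in the subsequence so that, with $t=p_m(y')$:

1. $w(\gamma_m,z';o_m,t)>B_n+3\pi$;
2. $\gamma_m(o_m)$ and $\gamma_m(t)$ are more than $3\rho/4$ from $z'$;
3. a point $\gamma_m(s)$ of the arc nearest to $z'$ is less than $\rho/4$ from $z'$;
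4. $z_*$ is joined to $z'$ in the complement of the arc $\gamma_m$ by a concatenation of $N+N_n$ pieces of diameter at most $1$.

The path in item 4 is the fixed path to $h(z_*)$, followed by the $h$-image of the path in (W$_n$). It is compact and misses $\varphi_\beta(X)$, so it misses $\gamma_m$ for large $m$.

Extend this path along the segment from $z'$ towards $\gamma_m(s)$. Since $N+N_n+1\le T_n$, the parameter $s$ is $T_n$-shallow. By items 2 and 3, both $\gamma_m(o_m)$ and $\gamma_m(t)$ are more than $\rho/2>1/n$ from $\gamma_m(s)$.

Since $\beta_n=-$ and $\chi\ge0$, property (H1) gives $\Delta_{\gamma_m}(s;o_m,t)<B_n$. By Lemma 4,
$$w(\gamma_m,z';o_m,t)<B_n+3\pi.$$
This contradicts item 1. ∎
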